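\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mid}{mid}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wT}{\widetilde T}

\title{Global Isomonodromic Deformations\\ for Unitary Linear \(q\)-Difference Systems of Degree One}
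\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the birational isomonodromy transformations of \(Y(qz)=(A_0+zA_1)Y(z)\) have, for \(0<q<1\), a unitary real form on which they are everywhere regular. Every unitary orbit exists on the whole lattice, has a positive tau function, and converges at each boundary point of the lattice. When the spectrum of \(A_0\) lies in a fundamental annulus, the Riemann-Hilbert-Birkhoff map is a real-analytic diffeomorphism onto an explicit convex cone. Its inverse extends to the complex tube over this cone. On the tube the tau function has no zeros, and all boundary values are given by Schur complements of a matrix of theta functions, with exponentially small error.
\end{abstract}

\section{Introduction}

Let \(A(z)=A_0+zA_1\) have invertible \(n\times n\) coefficients, and consider the system \(Y(qz)=A(z)Y(z)\). Its monodromy, in the sense of Birkhoff \cite{Birkhoff}, is the connection matrix \(P(z)\) between the solutions at \(0\) and \(\infty\). Jimbo and Sakai derived \(q\)-Painlev\'e VI from a deformation fixing such a matrix \cite{JS}, and Borodin built the analogous deformations of additive difference systems from matrix right divisors \cite{Borodin}. The degree-one deformations go back to Kakei and Kikuchi \cite{KK}.

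Write \(A(z)=K(z-VXV^{-1})\), where \(K\) and \(X\) are diagonal with entries \(\kappa_i\) and \(x_i\). For each \(I\subseteq[n]=\{1,\dots,n\}\), Ma \cite{Ma} constructed a connection-preserving transformation \(T_I\) that replaces \((\kappa_i,x_i)\) by \((q\kappa_i,q^{-1}x_i)\) for \(i\in I\). It is defined when the principal minor \(\Delta_I(V)\) is nonzero. These maps commute where they are defined, and they give a local tau function. Lin, Tang and Xu \cite{LTX} found the asymptotics of generic solutions in the iterated limit where the \(\kappa_i\) separate one at a time. They expressed \(P(z)\) through the leading terms, extending Mano's work \cite{Mano}.

These results are local or generic. They give no test on the initial data which ensures that an orbit never meets a vanishing minor, stays bounded, or has a limit. The correspondence of Ohyama, Ramis and Sauloy \cite{ORS} holds up to rational equivalence, so it does not say whether the inverse problem is solvable at a given lattice point. For \(q\)-Painlev\'e VI, Desiraju and Roffelsen identified the failure of solvability with the vanishing of a Fredholm determinant \cite{DR}. In the differential case a global theory exists on the skew-Hermitian real form. There Boalch proved that the Stokes map is a diffeomorphism \cite{Boalch}, and Xu determined the boundary behavior of the solutions \cite{Xu}.

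We develop such a global theory for the maps \(T_I\). The relevant real form is
\[
 0<q<1,\qquad \kappa_i\bar x_i=1,\qquad V=V^*>0,
\]
and we call these data \emph{unitary}. We assume that the \(\kappa_i\) are distinct modulo \(q^\Z\), and make no genericity assumption on \(V\). Theorem~\ref{thm:global} shows that, after an explicit diagonal rescaling, the \(T_I\) preserve this class. The orbit \((V_m)\) therefore exists for all \(m\in\Z^n\). It is bounded, and its tau function is positive and log-submodular. Theorem~\ref{thm:limits} shows that \(V_m\) converges whenever all differences \(m_i-m_j\) converge in \(\Z\cup\{\pm\infty\}\), whatever their relative speeds.

To solve the inverse problem we encode \(P(z)\) by a constant matrix \(H\), whose columns are kernel vectors of the connection matrix at the points \(x_k\). We put
\[
 W_H(\zeta)=\bigl(H_{jk}\,\theta_q(q^{1/2}\kappa_jx_k\zeta)\bigr)_{j,k}.
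\]
By Theorem~\ref{thm:RHB}, the unitary systems whose \(A_0\) has spectrum in \(q^{1/2}<|\theta|<q^{-1/2}\) correspond diffeomorphically to the Hermitian \(H\) with \(W_H>0\) on \(|\zeta|=1\). These \(H\) form a convex cone. The analysis is not confined to the real form. Theorems~\ref{thm:tube} and~\ref{thm:boundary} give global existence and explicit boundary values whenever \(W_H\) has positive definite real part on the circle. This condition holds on a nonempty open set of complex data \((q,\kappa,x,V)\). Finally, Theorem~\ref{thm:Omega} shows that every system in a natural definite subclass has a boundary value of the kind predicted in \cite[Section~6]{Ma}, for every subset \(I\).

The symmetry behind these results is not a pointwise symmetry of \(A(z)\), unlike the reality condition of Joshi and Roffelsen \cite{JR1}. It becomes visible in a dual system, obtained by a \(q\)-Borel transform. Dualities of this kind appear in \cite{KK} and in the work of Adachi and Nobukawa \cite{AN}, and kernel vectors serve as monodromy coordinates in \cite{JR2}. We also use the factorization theorem of Gohberg and Krein \cite{GK}, the extremal principle of multivariate prediction theory \cite{WM}, and the removal of triangular factors familiar from Deift and Zhou \cite{DZ}. Some hypothesis such as positivity is needed, since complex orbits can meet vanishing minors. We do not treat Poisson structures or the limit \(q\to1\).

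The paper proceeds as follows. Section~\ref{sec:2} introduces the theta matrix and computes the action of \(T_I\) on it. Section~\ref{sec:3} proves global existence and convergence for unitary orbits. Section~\ref{sec:4} solves the inverse problem, and Section~\ref{sec:5} identifies the boundary values. Section~\ref{sec:6} treats the monodromy problem. The appendix works out rank two.

\section{Linear \texorpdfstring{\(q\)}{q}-Difference Systems}\label{sec:2}

Fix \(0<|q|<1\) and a square root \(\rho\) of \(q\), positive when \(q>0\). We write \((u;q)_\infty=\prod_{r\ge0}(1-q^ru)\), with several arguments denoting a product, and
\[
 \theta_q(u)=\sum_{r\in\Z}q^{r(r-1)/2}u^r=(q,-u,-q/u;q)_\infty,
 \qquad \theta_q(qu)=u^{-1}\theta_q(u).
\]
For \(m\in\Z^n\) and a scalar or diagonal matrix \(c\), let \(c^m\) be the diagonal matrix with entries \(c_i^{m_i}\). The indicator vector of \(I\) is \(1_I\), and \(\one=1_{[n]}\). The system is
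\[
 A(z)=A_0+zK=K(z-M),\qquad M=VXV^{-1},\qquad V\in\GL_n(\C).
\]
We put \(\Gamma=-KX\) and denote the eigenvalues of \(A_0\) by \(\theta_1,\dots,\theta_n\). Throughout, \(K\) and \(X\) are invertible and
\begin{equation}\label{eq:NR}
 \kappa_i/\kappa_j\notin q^\Z,\qquad x_i/x_j\notin q^\Z\qquad(i\ne j).
\end{equation}

\subsection{The theta matrix}

The dual coefficient is \(B(\zeta)=K^{-1}V+\zeta VX=K^{-1}(1-\zeta A_0)V\).

\begin{proposition}\label{prop:series}
There are unique series \(\Phi=\sum_{r\ge0}\Phi_r\zeta^r\) and \(\Psi=\sum_{r\ge0}\Psi_r\zeta^{-r}\) with \(\Phi_0=\Psi_0=\Id\) and
\begin{equation}\label{eq:dual}
 K^{-1}\Phi(\zeta/\rho)V=\Phi(\rho\zeta)B(\zeta),\qquad
 \zeta V\Psi(\rho\zeta)X=B(\zeta)\Psi(\zeta/\rho).
\end{equation}
They are entire in \(\zeta\) and \(\zeta^{-1}\) respectively, depend holomorphically on \(V\), and satisfy
\begin{equation}\label{eq:det}
 \det\Phi=\prod_i(\rho\theta_i\zeta;q)_\infty,\qquad
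 \det\Psi=\prod_i\bigl(\rho/(\theta_i\zeta);q\bigr)_\infty .
\end{equation}
The product \(W=\Phi V\Psi\) satisfies
\begin{equation}\label{eq:W}
 K^{-1}W(\zeta/\rho)=\zeta W(\rho\zeta)X .
\end{equation}
The holomorphic solutions of \eqref{eq:W} on \(\C^*\) are the matrices \(W_H=\bigl(H_{jk}\theta_q(\rho\kappa_jx_k\zeta)\bigr)\) with \(H\in\Mat_n(\C)\). For the product above, \(H=\sum_r\Phi_rV\Psi_r\).
\end{proposition}

\begin{proof}
Equations \eqref{eq:dual} are equivalent to
\begin{equation}\label{eq:rec}
 K^{-1}\Phi_r-q^r\Phi_rK^{-1}=\rho^{2r-1}\Phi_{r-1}M,\qquad
 \Psi_rX-q^rX\Psi_r=\rho^{2r-1}V^{-1}K^{-1}V\Psi_{r-1}.
\end{equation}
By \eqref{eq:NR}, the operators on the left have inverses bounded uniformly in \(r\ge1\). Hence \(\|\Phi_r\|,\|\Psi_r\|\le C^r|\rho|^{r^2}\), locally uniformly in \(V\). Taking determinants in \eqref{eq:dual} and iterating gives \eqref{eq:det}. Both sides of \eqref{eq:W} equal \(\Phi(\rho\zeta)B(\zeta)\Psi(\zeta/\rho)\). Finally, \eqref{eq:W} says that the coefficient of \(\zeta^r\) in \(W_{jk}\) is \(\rho^{r^2}(\kappa_jx_k)^r\) times the constant term.
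\end{proof}

We call \(W\) the \emph{theta matrix} of \(V\), and \(H\) its \emph{monodromy matrix}.

\begin{lemma}\label{lem:recognition}
Suppose a solution of \eqref{eq:W} factors as \(\Phi V\Psi\). Here \(V\in\GL_n(\C)\), \(\Phi\) is entire, \(\Psi\) is entire in \(\zeta^{-1}\), and \(\Phi(0)=\Psi(\infty)=\Id\). If \(\Phi(\rho\zeta)^{-1}K^{-1}\Phi(\zeta/\rho)\) has no pole in \(\C^*\), then \(\Phi\) and \(\Psi\) are the series attached to \(V\).
\end{lemma}

\begin{proof}
Equation \eqref{eq:W} reads
\begin{equation}\label{eq:Liouville}
 \Phi(\rho\zeta)^{-1}K^{-1}\Phi(\zeta/\rho)V=\zeta V\Psi(\rho\zeta)X\Psi(\zeta/\rho)^{-1}.
\end{equation}
This function is entire, equals \(K^{-1}V\) at \(0\), and is \(\zeta VX+O(1)\) at \(\infty\). So it is \(B(\zeta)\).
\end{proof}

\subsection{Birkhoff connection matrices}

In this subsection let \(A_0=C_0\Theta C_0^{-1}\), where \(\Theta\) is diagonal with entries \(\theta_i\), and assume \(q^r\theta_i\neq\theta_j\) for \(r\ge1\). Let \(C(z)=\sum_{r\ge0}C_rz^r\) and \(\bar Y(z)=\Id+\sum_{r\ge1}\bar Y_rz^{-r}\) solve
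\[
 C(qz)\Theta=A(z)C(z),\qquad \bar Y(qz)\,zK=A(z)\bar Y(z).
\]
The first converges near \(0\) and the second on \(\C^*\). Propositions 2.1 and 2.3 of \cite{Ma} can be stated as
\begin{equation}\label{eq:calM}
 (q;q)_\infty\bar Y(z)=C(z)\mathcal M(z),\qquad \mathcal M_{ij}(z)=p_{ij}\,\theta_q(\kappa_jz/\theta_i).
\end{equation}
The connection matrix is \(P_{ij}=\mathcal M_{ij}z^{\alpha_j-\beta_i}/\theta_q(-z/x_j)\), where \(q^{\alpha_j}=-\kappa_jx_j\), \(q^{\beta_i}=\theta_i\) and \(\sum\alpha_j=\sum\beta_i\). The \(p_{ij}\) are the characteristic constants.

\begin{proposition}\label{prop:Birkhoff}
We have
\begin{equation}\label{eq:pij}
 p_{ij}=(q;q)_\infty\bigl(C_0^{-1}K\Phi(\rho/\theta_i)^{-1}K^{-1}\bigr)_{ij},
 \qquad
 \sum_jp_{ij}W_{jk}\bigl(1/(\rho\theta_i)\bigr)=0 .
\end{equation}
In particular, the \(k\)-th column of \(H\) spans \(\ker\mathcal M(x_k)\). If the \(\theta_i\) are distinct, then \(H\) determines \((p_{ij})\) up to scaling of its rows.
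\end{proposition}

\begin{proof}
By \eqref{eq:dual},
\begin{equation}\label{eq:Phiinv}
 (1-\rho\zeta A_0)\Phi(\zeta)^{-1}=K\Phi(q\zeta)^{-1}K^{-1}.
\end{equation}
Write \(\Phi^{-1}=\sum\Phi_r'\zeta^r\). Then \(\Phi'_rK-q^rK\Phi'_r=\rho A_0\Phi'_{r-1}K\), while \(\bar Y_rK-q^rK\bar Y_r=q^rA_0\bar Y_{r-1}\). Hence \(\bar Y_r=\rho^{r^2}\Phi'_rK^{-r}\).

With \(\mathsf p=(p_{ij})\), the coefficient of \(z^{-s}\) in \(\mathcal M\) is \(\rho^{s(s+1)}\Theta^s\mathsf pK^{-s}\). Compare the coefficients of \(z^{-s}\) in \eqref{eq:calM} on a small circle, and sum over \(s\ge0\). This gives
\[
 (q;q)_\infty\Phi(\zeta)^{-1}=\sum_{r\ge0}\rho^{r(r+1)}C_r\Theta^r(1-\rho q^r\zeta\Theta)^{-1}\mathsf pK^{-r},
\]
first for small \(\zeta\) and then as meromorphic functions on \(\C\). The terms with \(r\ge1\) are regular at \(\zeta_i=1/(\rho\theta_i)\). So the \(i\)-th row of \(\mathsf p\) is the value at \(\zeta_i\) of the \(i\)-th row of \((q;q)_\infty(1-\rho\theta_i\zeta)C_0^{-1}\Phi(\zeta)^{-1}\). By \eqref{eq:Phiinv} this is the first formula. It also shows that this row annihilates \(\Phi(\zeta_i)\), and hence \(W(\zeta_i)\).

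The second formula says \(\sum_j\mathcal M_{ij}(x_k)H_{jk}=0\). No column of \(H\) vanishes, since \(\det W\not\equiv0\). The zero of \(\det\mathcal M\) at \(x_k\) is simple because \(\det P\) is a nonzero constant \cite[Corollary~2.4]{Ma}. For distinct \(\theta_i\), the zero of \(\det W\) at \(\zeta_i\) is simple by \eqref{eq:det}. So the kernels in question are lines.
\end{proof}

\subsection{The transformations \texorpdfstring{\(T_I\)}{TI}}

We recall the construction of \cite{Ma}. Write matrices in blocks, with index \(1\) for \(I\) and index \(2\) for \(I^c\). Assume \(\Delta_I(V)=\det V_{11}\neq0\), and put \(w=V_{21}V_{11}^{-1}\) and \(\Sigma=V_{22}-wV_{12}\). Let
\[
 R_I(z)=\begin{pmatrix}X_1^{-1}(V_{11}X_1V_{11}^{-1}-z)&0\\-w&1\end{pmatrix},\quad
 L_I(z)=X^{-1}\begin{pmatrix}X_1&M_{12}\\wX_1&M_{22}-z\end{pmatrix},\quad
 S=\begin{pmatrix}1&S_{12}\\0&1\end{pmatrix},
\]
where \(S_{12}K_2-qK_1S_{12}=-qX_1^{-1}K_1M_{12}\). The columns \(v_j\) of \(V\) transform by
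\[
 T_Iv_j=SL_I(x_j/q)^{-1}\Gamma^{-1}v_j\quad(j\in I),\qquad T_Iv_j=SR_I(x_j)v_j\quad(j\notin I),
\]
and \(T_IA\) is the system with data \((q^{1_I}K,q^{-1_I}X,T_IV)\). The conjugacy class of \(A_0\) is preserved \cite[Theorem~3.3]{Ma}. For disjoint \(I,J\) with \(\Delta_I(V)\Delta_{I\sqcup J}(V)\ne0\), we have \(T_JT_I=T_{I\sqcup J}\) \cite[Theorem~4.2]{Ma}.

\begin{proposition}\label{prop:step}
Let \(s=(\Phi_1)_{12}\) and \(s'=(\Psi_1)_{21}\). Then \(T_IV=(\rho\Gamma)^{-1_I}(\wT_IV)\rho^{1_I}\), where
\begin{equation}\label{eq:step}
 \wT_IV=\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}V_{11}&0\\0&\Sigma\end{pmatrix}\begin{pmatrix}1&0\\s'&1\end{pmatrix}.
\end{equation}
The theta matrix of \((q^{1_I}K,q^{-1_I}X,\wT_IV)\) is \(\zeta^{-1_I}W\zeta^{1_I}\).
\end{proposition}

\begin{proof}
From \(MV=VX\) and \((-w,1)V=(0,\Sigma)\) we obtain
\begin{gather*}
 M_{12}\Sigma=V_{12}X_2-V_{11}X_1V_{11}^{-1}V_{12},\qquad M_{22}-wM_{12}=\Sigma X_2\Sigma^{-1},\\
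 \Sigma\,(V^{-1}K^{-1}V)_{21}=K_2^{-1}V_{21}-wK_1^{-1}V_{11}.
\end{gather*}
Also \(X_1S_{12}-M_{12}=-\rho^{-1}K_1^{-1}s\), since by \eqref{eq:rec} both sides solve \(ZK_2-qK_1Z=-M_{12}K_2\).

The columns \(R_I(x_j)v_j\), \(j\notin I\), form the matrix with blocks \(-X_1^{-1}M_{12}\Sigma\) and \(\Sigma\). Multiplication by \(S\) turns these into \(\rho^{-1}\Gamma_1^{-1}s\Sigma\) and \(\Sigma\). The columns \(L_I(x_j/q)^{-1}\Gamma^{-1}v_j\), \(j\in I\), have blocks \(y_1,y_2\) determined by
\[
 X_1y_1+M_{12}y_2=-K_1^{-1}V_{11},\qquad wX_1y_1+M_{22}y_2-q^{-1}y_2X_1=-K_2^{-1}V_{21}.
\]
Eliminating \(y_1\) and using \eqref{eq:rec} gives \(y_2=\rho\Sigma s'\). Then \(y_1+S_{12}y_2=\Gamma_1^{-1}(V_{11}+s\Sigma s')\). This proves the first claim.

For the second, put
\[
 \widetilde\Phi=\zeta^{-1_I}\Phi\begin{pmatrix}1&0\\w&1\end{pmatrix}\zeta^{1_I}\begin{pmatrix}1&-s\\0&1\end{pmatrix},\qquad
 \widetilde\Psi=\begin{pmatrix}1&0\\-s'&1\end{pmatrix}\zeta^{-1_I}\begin{pmatrix}1&V_{11}^{-1}V_{12}\\0&1\end{pmatrix}\Psi\zeta^{1_I}.
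\]
These are entire in \(\zeta\) and \(\zeta^{-1}\) respectively, and \(\widetilde\Phi(0)=\widetilde\Psi(\infty)=\Id\). We have \(\widetilde\Phi(\wT_IV)\widetilde\Psi=\zeta^{-1_I}W\zeta^{1_I}\), which satisfies \eqref{eq:W} for the shifted parameters. Moreover \(\widetilde\Phi(\rho\zeta)^{-1}q^{-1_I}K^{-1}\widetilde\Phi(\zeta/\rho)\) is a product of Laurent polynomials and of \(\Phi(\rho\zeta)^{-1}K^{-1}\Phi(\zeta/\rho)=B(\zeta)V^{-1}\). So Lemma~\ref{lem:recognition} applies.
\end{proof}

By \eqref{eq:rec}, \(\wT_I\) commutes with left and right multiplication by diagonal matrices. It therefore obeys the same composition law as \(T_I\). It is unchanged under \((K,X)\mapsto(qK,q^{-1}X)\), and \(\wT_{[n]}V=V\).

\begin{definition}\label{def:orbit}
A \emph{global orbit} through \(V\) is a family \((V_m)_{m\in\Z^n}\) of matrices with nonzero principal minors, such that \(V_0=V\) and \(V_{m+1_I}=\wT_IV_m\) for all \(m\) and \(I\). Here \(\wT_I\) is computed with the parameters \((q^mK,q^{-m}X)\). Its \emph{tau function} is given by \(\tau(0)=1\) and \(\tau(m+1_I)=\Delta_I(V_m)\tau(m)\).
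\end{definition}

The equations for \(\tau\) are consistent, because \eqref{eq:step} gives \(\Delta_J(\wT_IV)=\Delta_{I\sqcup J}(V)/\Delta_I(V)\) for \(J\subseteq I^c\). Along a global orbit, \(V_{m+\one}=V_m\), \(\det V_m=\det V\), and the theta matrix of \(V_m\) is \(W_m=\zeta^{-m}W\zeta^m\). The frame of \cite{Ma} is \((\rho\Gamma)^{-m}V_m\rho^m\), and the tau function of \cite{Ma} is \(\tau(m)\prod_i\Gamma_{ii}^{-m_i(m_i-1)/2}\). The deformed coefficient is
\begin{equation}\label{eq:Am}
 A(z;m)=zq^mK-\Gamma^{-m}K\,(\rho^mV_m\rho^{-m})\,X\,(\rho^{-m}V_m\rho^{m})^{-1}\Gamma^m .
\end{equation}

\section{Unitary Deformations}\label{sec:3}

\subsection{Global existence}

\begin{definition}
The parameters are \emph{unitary} if \(0<q<1\) and \(K^{-1}=X^*\). The system is \emph{unitary} if in addition \(V\) is Hermitian and positive definite.
\end{definition}

For a unitary system the two recursions \eqref{eq:rec} are adjoint to each other. Thus \(\Psi_r=\Phi_r^*\), and
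\begin{equation}\label{eq:unitary}
 s'=s^*,\qquad H=\sum_{r\ge0}\Phi_rV\Phi_r^*\ge V,\qquad W=\Phi V\Phi^*\quad\text{on }|\zeta|=1 .
\end{equation}

\begin{theorem}[Global existence]\label{thm:global}
Every unitary system has a global orbit. The \(V_m\) lie in a compact set of positive definite matrices, and \((V_m)_{ii}\le H_{ii}\). The tau function is positive and satisfies
\begin{equation}\label{eq:submodular}
 \tau(m\vee m')\,\tau(m\wedge m')\le\tau(m)\,\tau(m'),
\end{equation}
where \(\vee\) and \(\wedge\) denote the componentwise maximum and minimum.
\end{theorem}

\begin{proof}
If \(V>0\), then \(V_{11}>0\) and \(\Sigma>0\). So \(\wT_IV\) is defined, and it is positive definite by \eqref{eq:step} and \(s'=s^*\). The shifted parameters are again unitary. The composition law now defines \(V_m\) for \(m\ge0\), and \(V_{m+\one}=V_m\) extends the family to \(\Z^n\).

The constant term of \(W_m\) has the same diagonal as \(H\), so \eqref{eq:unitary} gives \((V_m)_{ii}\le H_{ii}\). Positive definite matrices with bounded trace and fixed determinant form a compact set. Hadamard's inequality \(\Delta_{\{i,j\}}\le\Delta_{\{i\}}\Delta_{\{j\}}\) gives \(\tau(m+e_i+e_j)\tau(m)\le\tau(m+e_i)\tau(m+e_j)\) for \(i\ne j\). Multiplying such inequalities yields \eqref{eq:submodular}.
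\end{proof}

\subsection{Limits at infinity}

Let \(\mathbb L=\Z^n/\Z\one\), and let \(\overline{\mathbb L}\) be its closure in \((\Z\cup\{\pm\infty\})^{n\times n}\) under \(m\mapsto(m_i-m_j)\). A point of \(\overline{\mathbb L}\) determines an ordered partition \((J_1,\dots,J_d)\) of \([n]\). The differences are finite within blocks, and \(m_i-m_j=+\infty\) when \(i\) lies in an earlier block than \(j\).

The lattice is covered by \(n!\) \emph{chambers}, one for each chain \(I_1\subset\dots\subset I_n=[n]\) with \(|I_k|=k\). A chamber consists of the points \(m=\sum_kg_k1_{I_k}\) with \emph{gaps} \(g_1,\dots,g_{n-1}\ge0\) and \(g_n\in\Z\). A sequence converging in \(\overline{\mathbb L}\) eventually stays in one chamber, and each of its gaps is eventually constant or tends to \(\infty\).

\begin{theorem}[Convergence]\label{thm:limits}
For every unitary system, \(m\mapsto V_m\) extends continuously to \(\overline{\mathbb L}\). The value at a boundary point is positive definite, and block diagonal for the corresponding partition.
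\end{theorem}

\begin{proof}
Fix \(\varnothing\ne I\subsetneq[n]\). By \eqref{eq:step},
\begin{equation}\label{eq:mono}
 (V_{m+1_I})_{11}\ge(V_m)_{11},\qquad (V_{m+1_I})_{22}\le(V_m)_{22},\qquad \Delta_{I^c}(V_{m+1_I})=\frac{\det V}{\Delta_I(V_m)} .
\end{equation}
For \(Y>0\) put \(\chi(Y)=Y_{11}^{-1/2}Y_{12}Y_{22}^{-1/2}\), so that \(\det Y=\det Y_{11}\det Y_{22}\det(1-\chi^*\chi)\). The last identity in \eqref{eq:mono} gives
\begin{equation}\label{eq:chi}
 1-\|\chi(V_{m+1_I})\|^2\ge\Delta_I(V_m)/\Delta_I(V_{m+1_I}).
\end{equation}
The diagonal blocks of \(V_{m+N1_I}\) are monotone in \(N\) and stay in a compact set, so they converge. The off-diagonal blocks then tend to \(0\) by \eqref{eq:chi}. Call the limit \(V^I_m\).

We next make this convergence uniform. For any \(J\), the definition of \(\tau\) gives
\begin{equation}\label{eq:swap}
 \frac{\Delta_I(V_{m+1_J})}{\Delta_I(V_m)}=\frac{\Delta_J(V_{m+1_I})}{\Delta_J(V_m)} .
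\end{equation}
Replace \(m\) by \(m+N1_I\) and let \(N\to\infty\). The right side tends to \(1\), so \(\gamma_I=\Delta_I(V_m^I)\) does not depend on \(m\). If \(I\subseteq J\) or \(J\subseteq I\), the ratio \eqref{eq:swap} is at least \(1\), by the first inequality of \eqref{eq:mono} applied to the larger set.

Define \(\epsilon_N\to0\) by \(1+\epsilon_N=\gamma_I/\Delta_I(V_{N1_I})\). Let \(m\) lie in a chamber with \(I_k=I\) and have \(g_k\ge N\). By the previous paragraph,
\[
 \gamma_I/(1+\epsilon_N)\le\Delta_I(V_m)\le\Delta_I(V_{m+1_I})\le\gamma_I .
\]
If \(0<Y\le Y'\) and \(\det Y'\le(1+\epsilon)\det Y\), then \(Y'\le(1+\epsilon)Y\). So by \eqref{eq:mono}, the diagonal blocks of \(V_{m+1_I}\) are within \(O(\epsilon_N)\) of those of \(V^I_m\). By \eqref{eq:chi}, the off-diagonal blocks are \(O(\sqrt{\epsilon_N})\). The constants do not depend on \(m\), and \(V_m^I\) does not depend on \(g_k\).

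Thus changing \(g_k\) among values larger than \(N\) changes \(V_m\) by \(O(\sqrt{\epsilon_N})\), whatever the other gaps are. Changing the large gaps one at a time shows that \(V_m\) is Cauchy along every sequence converging in \(\overline{\mathbb L}\). This gives the continuous extension, and the bound on the off-diagonal blocks gives its shape.
\end{proof}

\section{The Riemann-Hilbert-Birkhoff Correspondence}\label{sec:4}

\subsection{Canonical factorizations}

Let \(F\) be a matrix function holomorphic near the unit circle. A factorization \(F=\Phi V\Psi\) with constant invertible \(V\) is \emph{canonical} if \(\Phi^{\pm1}\) are holomorphic on \(|\zeta|\le1\), \(\Psi^{\pm1}\) are holomorphic on \(1\le|\zeta|\le\infty\), and \(\Phi(0)=\Psi(\infty)=\Id\). It is unique by Liouville's theorem, and we write \(V=\Mid(F)\). By the theorem of Gohberg and Krein \cite{GK}, it exists whenever \(\re F=(F+F^*)/2\) is positive definite on the circle. Let \(\mu\) be normalized arc length.

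\begin{lemma}\label{lem:mid}
Suppose \(F=\Phi V\Psi\) and \(F'=\Phi'V'\Psi'\) are canonical. Assume that on the circle both have real part at least \(c>0\) and norm at most \(C\), and put \(\delta=\sup\|F'-F\|\). Then \(\re V\ge c\), \(\|V\|\le C^2/c\), and
\begin{equation}\label{eq:perturb}
 V'=V+\int\Phi^{-1}(F'-F)\Psi^{-1}d\mu+O(\delta^2)=V+O(\delta),
\end{equation}
with constants depending only on \(c\) and \(C\). If \(F\) is Hermitian on the circle, then so is \(V\), and
\begin{equation}\label{eq:min}
 v^*Vv=\min\Bigl\{\int f^*Ff\,d\mu:\ f=v+\sum_{r\ge1}f_r\zeta^{-r}\in L^2(\mu)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(f=\Psi^{-1}v\). Then \(Ff=\Phi Vv\) has no negative powers, so \(\langle Ff,f\rangle=\langle Ff,v\rangle=v^*Vv\) in \(L^2(\mu)\). Hence \(c|v|^2\le c\|f\|^2\le\re v^*Vv\le C\|f\||v|\). This gives the bounds on \(V\), and \(\|\Psi^{-1}v\|\le(C/c)|v|\). The same argument for \(F^*\) bounds \(v^*\Phi^{-1}\).

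The function \(g=\Psi'^{-1}v-f\) has only negative powers, so \(\langle F'g,g\rangle=-\langle(F'-F)f,g\rangle\). Thus \(\|g\|\le\delta\|f\|/c\). Now \eqref{eq:perturb} follows from the exact identity
\[
 \int\Phi^{-1}(F'-F)\Psi'^{-1}d\mu=\int\bigl(\Phi^{-1}\Phi'V'-V\Psi\Psi'^{-1}\bigr)d\mu=V'-V.
\]
In the Hermitian case uniqueness gives \(V=V^*\) and \(\Phi=\Psi^*\) on the circle. Then \(\int f^*Ff\,d\mu=\int(\Psi f)^*V(\Psi f)\,d\mu\ge v^*Vv\), with equality for \(f=\Psi^{-1}v\).
\end{proof}

\subsection{The tube domain}

For arbitrary complex parameters satisfying \eqref{eq:NR}, put
\[
 \mathcal D=\{V\in\GL_n(\C):\ |\rho|<|\theta_i|<|\rho|^{-1}\text{ for all }i\},\qquad
 \mathcal T=\{H:\ \re W_H>0\text{ on }|\zeta|=1\}.
\]
The set \(\mathcal T\) is an open convex cone in \(\Mat_n(\C)\). For \(q>0\) and \(|u|=1\) we have \(\theta_q(\rho u)=(q;q)_\infty|(-\rho u;q)_\infty|^2>0\). So \(\Id\in\mathcal T\) for unitary parameters, and for all complex parameters \((q,\kappa,x)\) near them.

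\begin{theorem}[Inverse problem]\label{thm:tube}
The map \(V\mapsto H\) is a biholomorphism from \(\mathcal D\) onto an open set containing \(\mathcal T\). For \(H\in\mathcal T\), the corresponding \(V\) has a global orbit, given by
\[
 V_m=\Mid(\zeta^{-m}W_H\zeta^m).
\]
This orbit is bounded and satisfies \(\re V_m\ge c>0\) uniformly in \(m\). For every \(m\), the function \(H\mapsto\tau(m)\) is holomorphic and has no zeros on \(\mathcal T\).
\end{theorem}

\begin{proof}
By \eqref{eq:det}, the factorization of Proposition~\ref{prop:series} is canonical exactly when \(V\in\mathcal D\). Hence \(V\mapsto H\) is injective on \(\mathcal D\). An injective holomorphic map between open subsets of \(\C^{n^2}\) is biholomorphic onto its image.

Let \(H\in\mathcal T\), and let \(W_H=\Phi V\Psi\) be the canonical factorization. The identities \(\Phi=W_H\Psi^{-1}V^{-1}\) and \(\Psi=V^{-1}\Phi^{-1}W_H\) continue both factors to \(\C^*\). The left side of \eqref{eq:Liouville} is holomorphic for \(|\zeta|\le|\rho|^{-1}\), and the right side for \(|\rho|\le|\zeta|<\infty\). By Lemma~\ref{lem:recognition}, \(V\) has monodromy matrix \(H\), and so \(V\in\mathcal D\).

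On the circle, \(\zeta^{-m}W_H\zeta^m\) is unitarily conjugate to \(W_H\). It satisfies \eqref{eq:W} for \((q^mK,q^{-m}X)\), so the same argument applies to it. Lemma~\ref{lem:mid} gives the uniform bounds on \(V_m\). A matrix with positive definite real part has nonzero principal minors, so \(\wT_IV_m\) is defined. It lies in \(\mathcal D\) for the shifted parameters, since the spectrum of \(A_0\) is preserved. By Proposition~\ref{prop:step} it has the same theta matrix as \(V_{m+1_I}\), so the two are equal. Finally, \(\tau(m)\) is a finite product of principal minors and their inverses.
\end{proof}

\subsection{Unitary systems}

Now let the parameters be unitary. Since \(\theta_q(\rho u)=\theta_q(\rho/u)\), we have \(W_H(\zeta)^*=W_{H^*}(1/\bar\zeta)\). Hence \(\mathcal T=\mathcal C+i\Herm_n\) is the tube over the convex cone
\[
 \mathcal C=\{H\in\Herm_n:\ W_H>0\text{ on }|\zeta|=1\}.
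\]

\begin{theorem}[Unitary correspondence]\label{thm:RHB}
\leavevmode
\begin{enumerate}
\item The map \(V\mapsto H\) is a real-analytic diffeomorphism from \(\{V\in\mathcal D:V>0\}\) onto \(\mathcal C\).
\item For every \(m\), the map \(H\mapsto V_m\) is concave on \(\mathcal C\). It is also monotone: if \(W_H\le W_{H'}\) on the circle, then \(V_m\le V_m'\).
\item A matrix \(H\) is the monodromy matrix of some unitary system if and only if it is Hermitian, \(W_H\ge0\) on the circle, and \(\det W_H\not\equiv0\).
\end{enumerate}
\end{theorem}

\begin{proof}
If \(V>0\) lies in \(\mathcal D\), then \(H\in\mathcal C\) by \eqref{eq:unitary}. If \(H\in\mathcal C\), then \(\Mid(W_H)>0\) by Lemma~\ref{lem:mid}. So (1) follows from Theorem~\ref{thm:tube}. Statement (2) follows from \eqref{eq:min}, because \(W_H\) is linear in \(H\).

In (3), necessity follows from \eqref{eq:unitary} and \eqref{eq:det}. For sufficiency, note that \(H_\epsilon=H+\epsilon\Id\in\mathcal C\) for \(\epsilon>0\). The matrices \(V_\epsilon=\Mid(W_{H_\epsilon})\) decrease as \(\epsilon\downarrow0\), and
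\[
 \log\det V_\epsilon=\int\log\det W_{H_\epsilon}\,d\mu\ge\int\log\det W_H\,d\mu>-\infty .
\]
They therefore converge to some \(V>0\). Its monodromy matrix is \(H\) by continuity.
\end{proof}

On a natural subclass, the cone condition reduces to the positivity of one matrix. Suppose \(\re x_i>0\) for all \(i\). We call a unitary system \emph{definite} if \(G=X^*V+VX>0\). By Lyapunov's theorem, every \(G>0\) arises from exactly one \(V\), and this \(V\) is positive definite. Put
\[
 \widehat H=W_H(\rho)X=\bigl(H_{jk}\,\bar x_j\,\theta_q(x_k/\bar x_j)\bigr)_{j,k}.
\]

\begin{corollary}\label{cor:definite}
The map \(G\mapsto\widehat H\) is a real-analytic diffeomorphism of the cone of positive definite matrices onto itself. For a definite system, \(A_0\) is semisimple with eigenvalues of modulus one, and every system in the orbit is definite.
\end{corollary}

\begin{proof}
Let \(Z=X^*V\), so that \(G=Z+Z^*\) and \(K^{-1}A_0K=-Z^*Z^{-1}\). The matrix \(U=Z^*Z^{-1}\) satisfies \(UZU^*=Z\), hence \(UGU^*=G\). This proves the claim on \(A_0\), and shows that definite systems lie in \(\mathcal D\). For any \(V>0\) in \(\mathcal D\), equation \eqref{eq:dual} at \(\zeta=1\) gives \(\widehat H=\Phi(\rho)G\Phi(\rho)^*\), with \(\Phi(\rho)\) invertible. So \(G>0\) if and only if \(\widehat H>0\).

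By \eqref{eq:W}, for Hermitian \(H\) the matrix \(G(\phi)=e^{i\phi/2}W_H(\rho e^{i\phi})X\) is Hermitian for all real \(\phi\). The factors \(\theta_q(x_k/\bar x_j)\) are nonzero, so \(H\mapsto\widehat H=G(0)\) is a linear automorphism of \(\Herm_n\). In view of Theorem~\ref{thm:RHB}, it remains to show that \(\widehat H>0\) implies \(H\in\mathcal C\).

If \(G(0)>0\), then \(G(2\pi)=-G(0)<0\), so each eigenvalue vanishes somewhere in between. Thus \(\det W_H\) has at least \(n\) zeros on \(|\zeta|=\rho\), counted with multiplicity. By \eqref{eq:W} it has exactly \(n\) zeros modulo \(q^\Z\), so it has none on \(|\zeta|=1\). The set of \(H\) with \(\widehat H>0\) is convex. It contains \(\Id\in\mathcal C\), because \(\bar x\,\theta_q(x/\bar x)=2(\re x)(q;q)_\infty|(-qx/\bar x;q)_\infty|^2\). By connectedness it lies in \(\mathcal C\).

Finally, along the orbit \(\widehat H\) is replaced by \(\rho^{-m}\widehat H\rho^{-m}\), which is again positive definite.
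\end{proof}

\section{Boundary Values}\label{sec:5}

Return to complex parameters, and let \(H\in\mathcal T\) and \(W=W_H\). Choose \(\eta<1\) so that no principal minor of \(W\) vanishes on \(\eta\le|\zeta|\le\eta^{-1}\). For an ordered partition \((J_1,\dots,J_d)\), write
\[
 W=L\,D\,U,\qquad D=D_1\oplus\dots\oplus D_d,
\]
with \(L\) block lower unitriangular and \(U\) block upper unitriangular. So \(D_1=W_{J_1,J_1}\), and the other \(D_r\) are the successive Schur complements. If \(\re W\ge c\) on the circle, the same holds for every \(D_r\).

\begin{theorem}[Boundary values]\label{thm:boundary}
Suppose \(m_i-m_j\ge N\ge1\) whenever \(i\) lies in an earlier block than \(j\). Then, uniformly in \(m\),
\[
 V_m=\bigoplus_{r=1}^d\Mid\bigl(\zeta^{-m}D_r\zeta^{m}\bigr)+O(\eta^N),
\]
where in the \(r\)-th term \(m\) is restricted to \(J_r\). In particular the orbit extends continuously to \(\overline{\mathbb L}\). The first block of the boundary value is the orbit of the system of rank \(|J_1|\) with monodromy matrix \(H_{J_1,J_1}\).
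\end{theorem}

\begin{proof}
A subscript \(m\) will denote conjugation \(F\mapsto\zeta^{-m}F\zeta^m\). The \(k\)-th Laurent coefficients of \(L\) and \(U\) are \(O(\eta^{|k|})\). Below the block diagonal, each entry of \(L_m\) is an entry of \(L\) multiplied by a power \(\zeta^k\) with \(k\ge N\). Let \(L^+\) be the identity plus the positive-power part of \(L_m\), and let \(U^-\) be the identity plus the negative-power part of \(U_m\). On the circle, \(L_m-L^+\) and \(U_m-U^-\) are \(O(\eta^N)\). Hence
\begin{equation}\label{eq:lens}
 F'=(L^+)^{-1}W_m(U^-)^{-1}=D_m+O(\eta^N).
\end{equation}
The matrix \(L^+\) is unitriangular, holomorphic on the closed disc, and equal to \(\Id\) at \(0\). The corresponding statements hold for \(U^-\) outside the disc. So \(\Mid(F')=\Mid(W_m)=V_m\). For large \(N\), apply \eqref{eq:perturb} to \(D_m\) and \(F'\). For bounded \(N\) the claim follows from the boundedness of both sides.
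\end{proof}

Put \(\gamma_I=\det\Mid(W_{I,I})\). For \(H\in\mathcal C\) this is the constant in the proof of Theorem~\ref{thm:limits}. By \eqref{eq:det} it can be read off from a principal minor of the theta matrix:
\[
 \Delta_I(W(\zeta))=\gamma_I\prod_{k=1}^{|I|}\bigl(\rho\lambda_k\zeta,\ \rho/(\lambda_k\zeta);q\bigr)_\infty,\qquad|\rho|<|\lambda_k|<|\rho|^{-1}.
\]

\begin{corollary}[Growth of the tau function]\label{cor:tau}
For \(m=\sum_{k=1}^ng_k1_{I_k}\) in a chamber, write
\[
 \tau(m)=E(m)\prod_{k=1}^n\gamma_{I_k}^{\,g_k}.
\]
Then \(E\) extends to a continuous, nowhere vanishing function on \(\overline{\mathbb L}\). In particular \(|E|\) is bounded above and below on the whole lattice.
\end{corollary}

\begin{proof}
The product is the same in all chambers containing \(m\), and \(E(m+\one)=E(m)\) since \(\gamma_{[n]}=\det V\). The number \(\det\Mid(F)\) depends only on \(\det F\). So Theorem~\ref{thm:boundary} for the partition \((I_k,I_k^c)\) gives
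\[
 E(m+1_{I_k})/E(m)=\Delta_{I_k}(V_m)/\gamma_{I_k}=1+O(\eta^{g_k}),
\]
uniformly in the other gaps. These ratios are nonzero and the errors are summable, which proves the claim.
\end{proof}

\section{Monodromy Problem}\label{sec:6}

Ma conjectured a recursion for the characteristic constants in terms of a boundary value \(\Omega\) of the deformation \cite[Conjecture~6.1]{Ma}. For generic solutions, boundary values and an explicit monodromy formula were obtained in \cite{LTX}. We show that among definite systems there are no exceptions, and that the boundary value exists along every \(T_I\).

Fix a definite system and \(\varnothing\ne I\subsetneq[n]\). For the partition \((I,I^c)\), let \(D_r=\Phi^{(r)}V^{(r)}\Psi^{(r)}\), \(r=1,2\), be the canonical factorizations, and let \(l=W_{21}W_{11}^{-1}\). Since \(\widehat H_{11}>0\), the system \((K_1,X_1,V^{(1)})\) is definite by Corollary~\ref{cor:definite}. Its constant coefficient
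\[
 \Omega_{11}=-K_1V^{(1)}X_1(V^{(1)})^{-1}=\sum_\lambda\lambda\,\Pi_\lambda
\]
is therefore semisimple, with spectral projections \(\Pi_\lambda\) and \(|\lambda|=1\).

\begin{theorem}\label{thm:Omega}
Let \(Q_N=\Omega_{11}^{-N}\Gamma_1^N\oplus\Id\). There is a matrix \(\Omega\) with upper left block \(\Omega_{11}\) such that, locally uniformly in \(z\),
\[
 Q_N\,A(z;N1_I)\,Q_N^{-1}=\Omega+z(0\oplus K_2)+O(q^{N/2})\qquad(N\to\infty).
\]
In \(q\le|\zeta|\le1\), the function \(l\) has at most simple poles, at the points \(\rho/\lambda\). The block \(\Omega_{21}\) is determined by
\begin{equation}\label{eq:res}
 \operatorname*{Res}_{\zeta=\rho/\lambda}l\,\frac{d\zeta}{\zeta}
 =\lambda^{-1}\Phi^{(2)}(\rho/\lambda)\,K_2^{-1}\Omega_{21}\Pi_\lambda K_1\,\Phi^{(1)}(\rho/\lambda)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:dual},
\[
 \Psi^{(1)}(\zeta)^{-1}=(\zeta/\rho)\,X_1\Psi^{(1)}(\zeta/q)^{-1}(V^{(1)})^{-1}(1-\zeta\Omega_{11}/\rho)^{-1}K_1V^{(1)} .
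\]
So in \(q\le|\zeta|\le1\) this function has only simple poles, at the points \(\rho/\lambda\), and each residue ends in the factor \(\Pi_\lambda K_1V^{(1)}\). Hence there is a single matrix \(Z\) such that, for all \(\lambda\),
\begin{equation}\label{eq:Z}
 \operatorname*{Res}_{\zeta=\rho/\lambda}(\Phi^{(2)})^{-1}W_{21}(\Psi^{(1)})^{-1}\frac{d\zeta}\zeta=Z\,\Pi_\lambda K_1V^{(1)} .
\end{equation}
The claim on the poles of \(l\) also follows. It implies that the part \(e\) of \(\zeta^Nl\) with nonpositive powers is \(O(\rho^N)\) on the circle.

For \(m=N1_I\), the function in \eqref{eq:lens} is
\[
 F'=D+\begin{pmatrix}0&W_{11}e^*\\eW_{11}&0\end{pmatrix}+O(q^N).
\]
By \eqref{eq:perturb}, the diagonal blocks of \(V_m\) are \(V^{(r)}+O(q^N)\), and
\[
 (V_m)_{21}=\int(\Phi^{(2)})^{-1}e\,\Phi^{(1)}V^{(1)}d\mu+O(q^N).
\]
We may replace \(e\) by \(\zeta^Nl\), since the difference has only positive powers. Moving the contour to \(|\zeta|=q\) and using \eqref{eq:Z} gives
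\[
 (V_m)_{21}=\rho^NZ_N+O(q^N),\qquad Z_N=Z\,\Omega_{11}^{-N}K_1V^{(1)} .
\]
The definition of \(\Omega_{11}\) gives \(V^{(1)}K_1^*(\Omega_{11}^*)^{-1}=\Omega_{11}V^{(1)}K_1^*\), so \(Z_N^*=\Omega_{11}^NZ_0^*\). Up to \(O(\rho^N)\), the matrix \(\rho^mV_m\rho^{-m}\) is block lower triangular with blocks \(V^{(1)},Z_N,V^{(2)}\). Its adjoint is \(\rho^{-m}V_m\rho^m\). Put \(\Omega'=-K_2V^{(2)}X_2(V^{(2)})^{-1}\). Then \eqref{eq:Am} becomes
\[
 \Gamma^mA(0;m)\Gamma^{-m}=
 \begin{pmatrix}1&0\\K_2Z\Omega_{11}^{-N}&1\end{pmatrix}
 \begin{pmatrix}\Omega_{11}&0\\0&\Omega'\end{pmatrix}
 \begin{pmatrix}1&-\Omega_{11}^NZ_0^*(V^{(2)})^{-1}\\0&1\end{pmatrix}+O(\rho^N).
\]
Let \(\Omega\) be the product on the right for \(N=0\). The matrices \(Q_N^{\pm1}\) are bounded, so the limit formula follows. Finally \(\Omega_{21}=K_2Z\Omega_{11}\), which turns \eqref{eq:Z} into \eqref{eq:res}.
\end{proof}

The conjectured recursion is now a partial fraction expansion. Take \(I=[n-1]\). Let \(C_\Omega^{-1}\Omega_{11}C_\Omega\) be diagonal with entries \(\lambda=(\lambda_k)\), and put \(\Lambda_{nk}=(\Omega_{21}C_\Omega)_k\). Let \(p'_{kj}\) be the characteristic constants of \(\Omega_{11}+zK_1\), computed with \(C_0=C_\Omega\). A tuple inside \((\,\cdot\,;q)_\infty\) stands for the product over its entries, and a hat omits an entry.

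\begin{corollary}\label{cor:recursion}
For a definite system, let \(\theta_i\) be different from all \(\lambda_k\). After rescaling the \(i\)-th column of \(C_0\), we have \(p_{in}=(\lambda/\theta_i;q)_\infty/(\theta_{\hat\imath}/\theta_i;q)_\infty\), and for \(j<n\)
\[
 p_{ij}=\sum_{k=1}^{n-1}\frac{\Lambda_{nk}}{\theta_i}\,
 \frac{(q\theta_{\hat\imath}/\lambda_k,\ \lambda_{\hat k}/\theta_i;q)_\infty}{(q\lambda_{\hat k}/\lambda_k,\ \theta_{\hat\imath}/\theta_i;q)_\infty}\,
 \frac{\theta_q\bigl(-\kappa_j\theta_i/(\kappa_n\lambda_k)\bigr)}{\theta_q(-\kappa_j/\kappa_n)}\,p'_{kj}.
\]
\end{corollary}

\begin{proof}
The block \(W_{11}\) is invertible at \(\zeta_i=1/(\rho\theta_i)\), so \eqref{eq:pij} gives \(p_{ij}=-p_{in}l_j(\zeta_i)\). By \eqref{eq:pij}, the rows of \((p_{ij})\) belonging to one eigenvalue are linearly independent. Hence \(\theta_i\) is simple and \(p_{in}\ne0\), so the stated normalization is possible.

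Put \(c=\kappa_j/\kappa_n\notin q^\Z\). By \eqref{eq:W}, \(l_j(q\zeta)=c\,l_j(\zeta)\). The function
\[
 f_k(\zeta)=\frac{(q;q)_\infty^3\,\theta_q\bigl(-c\rho/(\lambda_k\zeta)\bigr)}{\theta_q(-c)\,\theta_q\bigl(-\rho/(\lambda_k\zeta)\bigr)}
\]
has the same multiplier, and \(f_k\,d\zeta/\zeta\) has residue \(1\) at \(\rho/\lambda_k\). A holomorphic function on \(\C^*\) with multiplier \(c\) is zero. So \eqref{eq:res}, together with \eqref{eq:pij} in rank \(n-1\), gives
\[
 l_j(\zeta)=\frac{1}{(q;q)_\infty}\sum_k\frac{\Lambda_{nk}}{\lambda_k}\,\Phi^{(2)}(\rho/\lambda_k)\,p'_{kj}\,f_k(q\zeta).
\]
Here \(\Phi^{(2)}=\det\Phi/\det\Phi^{(1)}\), so \eqref{eq:det} gives \(\Phi^{(2)}(\rho/\lambda_k)=(q\theta/\lambda_k;q)_\infty/(q,q\lambda_{\hat k}/\lambda_k;q)_\infty\). Now set \(\zeta=\zeta_i\) and use \(\theta_q(-y)=-y\,(q,1/y,qy;q)_\infty\) with \(y=\theta_i/\lambda_k\).
\end{proof}

\section*{Appendix: The Unitary Orbits in Rank Two}

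Let \(n=2\), with unitary parameters. Write \(x_j=|x_j|e^{i\phi_j}\), \(t=x_2/x_1\) and \(\theta_{1,2}=-e^{i(\phi_1+\phi_2)}\sigma^{\pm1}\). For a unitary system, computing the trace of \(A_0\) gives
\[
 r(t):=\frac{\det V}{V_{11}V_{22}}=\frac{|t|+|t|^{-1}-2\cos(\phi_2-\phi_1)}{|t|+|t|^{-1}-\sigma-\sigma^{-1}}
 =\frac{|1-t|^2}{(1-|t|\sigma)(1-|t|/\sigma)},
\]
in agreement with the appendix of \cite{Ma}. The condition \(0<r\le1\) for positivity is \(\sigma+\sigma^{-1}\le2\cos(\phi_2-\phi_1)\). It does not involve \(|t|\), so it is preserved by \(T_{\{1\}}\), which sends \(t\) to \(qt\). The system lies in \(\mathcal D\) exactly when \(\sigma+\sigma^{-1}>-\rho-\rho^{-1}\). By \eqref{eq:mono}, \((V_{Ne_1})_{11}=V_{11}/\prod_{k=1}^Nr(q^kt)\), and therefore
\[
 \gamma_{\{1\}}=V_{11}\,\frac{(q|t|\sigma,\ q|t|/\sigma;q)_\infty}{|(qt;q)_\infty|^2}.
\]
On \(\mathcal D\), Theorem~\ref{thm:boundary} identifies this limit with \(\Mid(W_{11})=(q;q)_\infty H_{11}\). This sums the series \eqref{eq:unitary} for \(H_{11}\) in closed form.

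\end{document}
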